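\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\ID}{\mathbb{D}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\CA}{\mathcal{A}}

\begin{document}

\title{The Characters of a Semigroup Composition C$^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B33; Secondary 46L05, 47L80}
\thanks{\textit{Keywords:} Composition operator, Hardy space, Character, Commutator ideal, Almost periodic function}

\begin{abstract}
We give a short, self-contained proof of a theorem of Quertermous: modulo its commutator ideal, the unital C$^*$-algebra generated by the Hardy space composition operators with symbols $sz+(1-s)$, $0<s<1$, is $AP(\IR)\oplus\IC$. The proof rests on one identity between the generators and their adjoints, which serves both to construct characters and to control all the others. We also give a brief proof that the algebra is irreducible.
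\end{abstract}


\maketitle

\section{\textsc{Introduction}}

Every analytic map $\varphi$ of the unit disk $\ID$ into itself induces a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2(\ID)$; see \cite{CowenMacCluer}. The C$^*$-algebras generated by such operators with linear-fractional symbols have been examined by Jury \cite{Jury} for automorphisms and by Kriete, MacCluer, and Moorhouse \cite{KMM1,KMM2} for non-automorphisms.

This paper concerns the symbols $\varphi_s(z)=sz+(1-s)$, $0<s<1$. We write $\CA$ for the unital C$^*$-algebra generated by $\{C_{\varphi_s}:0<s<1\}$ and $\mathcal{C}$ for its commutator ideal, the smallest closed ideal with commutative quotient. Quertermous \cite{Q1} proved that $\CA/\mathcal{C}\cong AP(\IR)\oplus\IC$, where $AP(\IR)$ is the algebra of almost periodic functions. Her proof passes to the subnormal model of Cowen and Kriete \cite{CowenKriete} and computes joint approximate point spectra there, using gamma function integrals and a three lines inequality. It then combines Bunce's theory \cite{Bunce} with an inverse limit to reduce the problem to a theorem of Coburn and Douglas \cite{CoburnDouglas} on almost periodic Toeplitz operators.

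Later, Quertermous \cite{Q2} showed that the algebra associated with all linear-fractional non-automorphisms fixing $1$ is a unitized crossed product modulo the compact operators. Abelianizing this crossed product suggests a second route to the theorem. That route depends on the structure theorem for parabolic symbols in \cite{KMM2} and on an isomorphism theorem for topologically free actions. We know of no other approach in the literature.

Our proof uses none of these results. In Section 2, we check on reproducing kernels that the operators $V_s=\sqrt{s}\,C_{\varphi_s}$ satisfy
\[
V_sV_s^*=V_t^*V_t,\qquad t=\frac{1}{2-s}.
\]
In Section 3, this identity produces characters of $\CA$ with $V_s\mapsto s^{iy}$ and $V_s\mapsto 0$. It also shows that any character is either zero on every $V_s$ or unimodular on every $V_s$. Section 4 deduces the theorem, including the formula for the quotient map.

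\begin{theorem}{\rm \cite[Theorem 1.1]{Q1}}\label{main}
There is a unital $*$-homomorphism $\psi$ for which
\[
0\rightarrow\mathcal{C}\hookrightarrow\CA\stackrel{\psi}{\rightarrow}AP(\IR)\oplus\IC\rightarrow0
\]
is exact and $\psi(C_{\varphi_s})=(s^{-\frac12+iy},0)$ for $0<s<1$, where $y$ is the variable on $\IR$.
\end{theorem}

In Section 5, we reprove the irreducibility of $\CA$, which is also due to Quertermous.

From C$^*$-algebra theory we need three textbook facts \cite[Chapters 2 and 3]{Murphy}. Characters, meaning nonzero multiplicative linear functionals, have norm one and preserve adjoints. The characters of a commutative C$^*$-algebra separate its elements. A $*$-homomorphism between C$^*$-algebras has closed range.

\section{\textsc{Some Operators and Functions}}

\subsection{The Normalized Semigroup}

The space $H^2(\ID)$ consists of the analytic functions on $\ID$ with square-summable Taylor coefficients. Evaluation at $\zeta\in\ID$ is the inner product with $\kappa_\zeta(z)=(1-\overline{\zeta}z)^{-1}$, and so $C_\varphi^*\kappa_\zeta=\kappa_{\varphi(\zeta)}$. Since
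\begin{equation}\label{dilation}
1-\varphi_s(z)=s(1-z),
\end{equation}
the generators $V_s=\sqrt{s}\,C_{\varphi_s}$ of $\CA$ satisfy $V_rV_s=V_{rs}$ for $0<r,s<1$.

The next lemma can be read off from Cowen's adjoint formula \cite{Cowen}. Products of this kind were used by Cowen and Ko \cite{CowenKo} to find the polar decomposition of $C_{\varphi_s}$, and they appear modulo compact operators in \cite{KMM1,Q2}. Our contribution is the use of the identity to determine $\CA/\mathcal{C}$.

\begin{lemma}\label{identity}
If $0<s<1$ and $t=1/(2-s)$, then $V_sV_s^*=V_t^*V_t$.
\end{lemma}

\begin{proof}
For $a\geq0$, let
\[
e_a(z)=\frac{1}{1+a(1-z)}=\frac{1}{1+a}\,\kappa_{1-\frac{1}{1+a}}(z).
\]
These functions have dense span, since a function orthogonal to all of them vanishes on $[0,1)$. By \eqref{dilation}, the two expressions for $e_a$ give, respectively,
\[
V_se_a=s^{1/2}e_{sa},\qquad V_s^*e_a=s^{-1/2}e_{(a+1-s)/s}.
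\]
Hence $V_sV_s^*e_a=e_{a+1-s}$ and $V_t^*V_te_a=e_{a+1/t-1}$. These agree because $1/t-1=1-s$.
\end{proof}

\subsection{Eigenvectors}

For $\RE w>0$, the function $(1-z)^{w-\frac12}$ has Taylor coefficients $O(n^{-\RE w-\frac12})$, so it lies in $H^2(\ID)$. Let $u_w$ be this function divided by its norm. These are the classical eigenvectors of $C_{\varphi_s}$ (see \cite{Deddens} and \cite[Chapter 7]{CowenMacCluer}): by \eqref{dilation},
\begin{equation}\label{eigen}
V_su_w=s^wu_w.
\end{equation}
Thus $\langle V_s^*u_w,u_w\rangle=\overline{s^w}$, while Lemma \ref{identity} gives $\|V_s^*u_w\|=\|V_tu_w\|=t^{\RE w}$ for $t=1/(2-s)$. Expanding the square, we get
\begin{equation}\label{defect}
\|V_s^*u_w-\overline{s^w}u_w\|^2=(2-s)^{-2\RE w}-s^{2\RE w}.
\end{equation}
The right side tends to $0$ both as $\RE w\to0$ and as $\RE w\to\infty$. These two limits will account for the two summands in Theorem \ref{main}.

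\subsection{Almost Periodic Functions}

By definition, $AP(\IR)$ is the closed span, in the supremum norm, of the functions $y\mapsto r^{iy}$ with $r>0$. The following inequality is a form of Kronecker's theorem. The argument is Bohr's; see \cite[Chapter XXIII]{HardyWright}.

\begin{lemma}\label{bohr}
Let $\gamma$ be a homomorphism, not necessarily continuous, from the multiplicative group $(0,\infty)$ to the unit circle $\IT$. If $p(y)=\sum_{j=1}^kc_jr_j^{iy}$ with $c_j\in\IC$ and $r_j>0$, then $\bigl|\sum_{j=1}^kc_j\gamma(r_j)\bigr|\leq\|p\|_\infty$.
\end{lemma}

\begin{proof}
Expand and collect terms to write $p(y)^n=\sum_rd_rr^{iy}$, a sum over at most $(n+1)^k$ distinct values of $r$. Since $d_r=\lim_{T\to\infty}\frac1T\int_0^Tp(y)^nr^{-iy}\,dy$, we have $|d_r|\leq\|p\|_\infty^n$. As $\gamma$ is multiplicative,
\[
\Bigl|\sum_jc_j\gamma(r_j)\Bigr|^n=\Bigl|\sum_rd_r\gamma(r)\Bigr|\leq(n+1)^k\|p\|_\infty^n.
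\]
Take $n$th roots and let $n\to\infty$.
\end{proof}

\section{\textsc{Characters}}

We first construct characters from approximate eigenvectors, an idea familiar from Bunce's work \cite{Bunce}. The vectors are essentially those of \cite[Lemma 3.4]{Q1}, carried back to the disk. Formula \eqref{defect} removes the need for the integral computation and the subnormality used in that paper.

\begin{lemma}\label{existence}
There are characters $\rho_y$, $y\in\IR$, and $\rho_\infty$ of $\CA$ such that $\rho_y(V_s)=s^{iy}$ and $\rho_\infty(V_s)=0$ for all $0<s<1$.
\end{lemma}

\begin{proof}
Take $w_n=\frac1n+iy$ in the first case and $w_n=n$ in the second. Consider the operators $A\in\CA$ for which there is a scalar $\rho(A)$, necessarily unique, with
\[
\|Au_{w_n}-\rho(A)u_{w_n}\|\to0.
\]
They form a unital subalgebra on which $\rho$ is linear and multiplicative, with $\rho(I)=1$. The bound $|\rho(A)|\leq\|A\|$ shows that this subalgebra is closed. By \eqref{eigen} and \eqref{defect}, it contains every $V_s$ and $V_s^*$, so it is all of $\CA$. Finally, $\rho(V_s)=\lim_n s^{w_n}$, which is $s^{iy}$ in the first case and $0$ in the second.
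\end{proof}

For $A\in\CA$, define a bounded function on $\IR$ by $\widehat{A}(y)=\rho_y(A)$. This function controls every character other than $\rho_\infty$.

\begin{lemma}\label{domination}
If $\rho\neq\rho_\infty$ is a character of $\CA$, then $|\rho(A)|\leq\|\widehat{A}\|_\infty$ for all $A\in\CA$.
\end{lemma}

\begin{proof}
Put $\gamma(s)=\rho(V_s)$, a multiplicative function on $(0,1)$. Suppose that $\gamma(r)=0$ for some $r$. For any $s$, choosing $n$ with $s^n<r$ gives $\gamma(s)^n=\gamma(r)\gamma(s^n/r)=0$. Then $\rho=\rho_\infty$, contrary to assumption. So $\gamma$ has no zeros.

Applying $\rho$ to Lemma \ref{identity} gives $|\gamma(s)|=|\gamma(t)|$ for $t=1/(2-s)$. Since $s=t\cdot s(2-s)$, it follows that $|\gamma(s(2-s))|=1$. As $s$ ranges over $(0,1)$, so does $s(2-s)$. Hence $|\gamma|\equiv1$, and the rule $\gamma(r/s)=\gamma(r)/\gamma(s)$ extends $\gamma$ to a homomorphism $(0,\infty)\to\IT$.

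Now $\rho(V_s^*)=\gamma(1/s)$ and $\rho_y(V_s^*)=(1/s)^{iy}$. Thus each word $W$ in the $V_s$ and $V_s^*$, including the empty word $I$, has $\rho(W)=\gamma(r)$ and $\widehat{W}(y)=r^{iy}$ for a common $r>0$. Lemma \ref{bohr} gives the inequality for linear combinations of words, and these are dense in $\CA$.
\end{proof}

\section{\textsc{The Quotient of} $\CA$ \textsc{by the Commutator Ideal}}

\begin{proof}[Proof of Theorem \ref{main}]
Define a unital $*$-homomorphism $\psi:\CA\to\ell^\infty(\IR)\oplus\IC$ by
\[
\psi(A)=\bigl(\widehat{A},\rho_\infty(A)\bigr).
\]
Then $\psi(V_s)=(s^{iy},0)$, so $\psi(C_{\varphi_s})=(s^{-\frac12+iy},0)$ and the range of $\psi$ lies in $AP(\IR)\oplus\IC$. The range is closed. It contains $\psi(I)=(1,1)$ and the elements $\psi(V_rV_s^*)=((r/s)^{iy},0)$, $0<r,s<1$, whose closed span is $AP(\IR)\oplus0$. Therefore the range is exactly $AP(\IR)\oplus\IC$.

Since the range is commutative, $\mathcal{C}\subseteq\ker\psi$. Conversely, if $\psi(A)=0$, then every character of $\CA$ vanishes at $A$ by Lemma \ref{domination}. Hence every character of the commutative C$^*$-algebra $\CA/\mathcal{C}$ vanishes at $A+\mathcal{C}$, and so $A\in\mathcal{C}$.
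\end{proof}

The value of a character at $A$ lies in the spectrum $\sigma(A)$, so we also recover the spectral inclusion of \cite[Corollary 4.6]{Q1}.

\begin{corollary}
For every $A\in\CA$, we have $\{\rho_\infty(A)\}\cup\overline{\widehat{A}(\IR)}\subseteq\sigma(A)$, where the bar denotes closure.
\end{corollary}

\section{\textsc{Why Is} $\CA$ \textsc{Irreducible?}}

In \cite{Q1}, irreducibility is derived from Yoshino's theorem on commutants of subnormal operators. It can also be seen directly on the disk.

\begin{theorem}{\rm \cite[Theorem 5.3]{Q1}}
Every bounded operator that commutes with $\CA$ is a scalar multiple of the identity.
\end{theorem}

\begin{proof}
Let $B$ commute with $\CA$, and put $f=B1$. Since $C_{\varphi_s}1=1$, we have $f\circ\varphi_s=f$. Evaluating at $0$ gives $f(1-s)=f(0)$ for all $0<s<1$, so $f$ is a constant $c$. Since $1=\kappa_0$,
\[
B\kappa_{1-s}=BC_{\varphi_s}^*1=C_{\varphi_s}^*B1=c\,\kappa_{1-s}.
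\]
These kernels have dense span, so $B=cI$.
\end{proof}

\end{document}
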